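\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\textsf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Oo}{\mathscr{O}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title{The Possible Shapes of the Gray--Wyner and Mutual Information Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which sets are limits of Gray--Wyner regions of pairs of finite random variables. They are exactly the closed, convex, increasing sets that lie between the elementary inner and outer bounds. Thus the Gray--Wyner region, and equivalently the region of tension, obeys no closed constraint beyond these bounds and time sharing. The proof realizes any prescribed lattice polyhedron, scaled by $k$, to within $O(\log k)$. We then treat the mutual information region of Li and El Gamal, which is equivalent to the rate region of the extended Gray--Wyner system with causal side information. We show that its three interaction extreme points are within one bit of a single closed-form expression. We also show that, up to a logarithmic gap, causality adds exactly one inequality to the noncausal rate region. Together these results classify all large-entropy limits of mutual information regions.
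\end{abstract}

\section{Introduction}

The Gray--Wyner region~\cite{GW} of a pair of discrete memoryless sources (2-DMS) $(X,Y)$ describes the tradeoff between one common and two private descriptions of the pair. Its boundary contains Wyner's common information~\cite{Wyner}, the G\'acs--K\"orner common information~\cite{GK}, the necessary conditional entropy~\cite{CPC} and the information bottleneck~\cite{IB}. It carries the same information as the region of tension~\cite{PP}, which bounds the rates of secure sampling. Li and El Gamal~\cite{LEG} introduced the extended Gray--Wyner (EGW) system, in which two more decoders each recover one source with the other as side information. With causal side information, its rate region is equivalent to the \emph{mutual information region}
\[
\mathscr{I}_{XY}=\bigcup_{p_{U|XY}}\big\{(I(X;U),\,I(Y;U),\,I(X,Y;U))\big\},
\]
whose boundary contains several further measures of dependence. With noncausal side information, it is determined by the Gray--Wyner region.

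A large part of the theory of dependence between two random variables thus concerns one convex body, and it is natural to ask which bodies occur. Each region is convex and lies between two polyhedra that depend only on $H(X)$, $H(Y)$ and $H(X,Y)$. Further restrictions were conceivable. All the auxiliary random variables that trace out the boundary can be placed on one probability space, where they satisfy non-Shannon inequalities~\cite{ZY,MMRV}, and these inequalities might link different parts of the boundary.

Our main result is that there are no further restrictions: every convex shape between the two polyhedra is a limit of Gray--Wyner regions. In particular, a continuous inequality among the values of the support function and the three entropies holds for all sources only if it already follows from convexity and the elementary bounds. Our second result describes what causality adds. Up to a logarithmic error, $\mathscr{I}_{XY}$ is the noncausal region cut by one plane, whose position we give in closed form. This leads to a classification of the shapes of $\mathscr{I}_{XY}$ in the limit of large entropies.

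To our knowledge, earlier work on the range of the Gray--Wyner region concerns the two extreme shapes and particular sources. The largest region occurs when the mutual information is carried by a common part. Pairs of strings with the smallest profile were constructed by Muchnik's method~\cite{CMRSV}. Razenshteyn~\cite{Raz} obtained such pairs from random graphs, so that they also give random variables. Matveev and Romashchenko~\cite{MR} proved that balanced expanders attain the smallest region to within a logarithmic error. Yu~\cite{Yu} evaluated the regions of doubly symmetric binary and Gaussian sources. Independent products of examples only give Minkowski sums of their regions, whereas a general shape requires many unrelated optimal decompositions of a single source.

Our construction borrows several ideas. The rooted trees in the converse, and the moment bound on their number, follow Bukh and Conlon~\cite{BC} and Spencer~\cite{Spencer}. Pruning a graph and then counting trees in it is in the spirit of Christ's method of refinements~\cite{Christ}. The form of the source was suggested by the role of Newton polygons in the work of Tao and Wright~\cite{TW}.

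Section~\ref{sec:gw} characterizes the limits of Gray--Wyner regions. Section~\ref{sec:ext} evaluates the three interaction quantities of~\cite{LEG} to within one bit. Section~\ref{sec:causal} treats causal side information. Both classifications concern limits. We do not determine which sets are exactly the region of a finite source.

\subsection{Notation and known facts}

Random variables have finite alphabets and logarithms are to base 2. We write $\Rp=[0,\infty)$, $[a:b]=[a,b]\cap\mathbb{Z}$ and $a^i=(a_1,\ldots,a_i)$. The unit vectors of $\mathbb{R}^3$ are $e_1,e_2,e_3$, and vectors are compared coordinatewise. A set $A\subseteq\mathbb{R}^n$ is \emph{increasing} if $A+\Rp^n=A$. Limits of sets are taken in the Hausdorff distance $d$ of the maximum norm.

The \emph{profile} of $(X,Y)$ is $(\alpha,\beta,\gamma)=(H(X|Y),\,H(Y|X),\,I(X;Y))$. We use the coordinates
\[
\tau(U)=\big(I(X;U|Y),\,I(Y;U|X),\,I(X;Y|U)\big),\qquad \J_{XY}=\bigcup_{p_{U|XY}}\{\tau(U)\},\qquad \T_{XY}=\J_{XY}+\Rp^3 .
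\]
The set $\J_{XY}$ is an invertible affine image of $\mathscr{I}_{XY}$, and $\T_{XY}$ is the region of tension. Define
\begin{align*}
\Oo&=\{t:\ 0\le t_1\le\alpha,\ \ 0\le t_2\le\beta,\ \ 0\le t_3\le\gamma+\min\{t_1,t_2\}\},\\
R(t)&=(\gamma+t_1+t_2-t_3,\ \ \alpha-t_1+t_3,\ \ \beta-t_2+t_3,\ \ \alpha-t_1,\ \ \beta-t_2),
\end{align*}
with the coordinates of $R$ numbered $0$ to $4$. Let $\Phi(t)$ consist of the first three of them, so that $\Phi(\tau(U))=(I(X,Y;U),H(X|U),H(Y|U))$.

We use the following facts from~\cite[Propositions 1, 2 and 4]{LEG}; see also~\cite[Claim 2]{CC} for these coordinates. The set $\J_{XY}$ is compact and convex, lies in $\Oo$, and contains $\alpha e_1$, $\beta e_2$, $\gamma e_3$ and $(\alpha,\beta,0)$. The closure of $\bigcup_n\frac1n\J_{X^nY^n}$ is $\T_{XY}\cap\Oo$. The causal EGW region, the noncausal EGW region and the Gray--Wyner region are, respectively,
\begin{equation}\label{eq:regions}
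\Rr=R(\J_{XY})+\Rp^5,\qquad \Rr'=R(\T_{XY}\cap\Oo)+\Rp^5,\qquad \Rr_{\mathrm{GW}}=\Phi(\T_{XY}\cap\Oo)+\Rp^3 .
\end{equation}

\section{Shapes of the Gray--Wyner Region}\label{sec:gw}

Given $\alpha,\beta,\gamma\ge0$, call $T\subseteq\Rp^3$ \emph{admissible} for the profile $(\alpha,\beta,\gamma)$ if it is closed, convex and increasing, and contains $\alpha e_1$, $\beta e_2$ and $\gamma e_3$. Regions of tension are admissible, and so are their limits. The following theorem gives the converse.

\begin{thm}\label{thm:main}
Let $T$ be admissible for $(\alpha,\beta,\gamma)$. There is a sequence of 2-DMSs whose profiles converge to $(\alpha,\beta,\gamma)$ and whose regions of tension converge to $T$.
\end{thm}

In terms of rates, the theorem reads as follows.

\begin{cor}\label{cor:gw}
Let $\alpha,\beta,\gamma\ge 0$, $a=\alpha+\gamma$, $b=\beta+\gamma$ and $c=\alpha+\beta+\gamma$. Define
\begin{align*}
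\Rr^{\mathrm{i}}&=\conv\{(0,a,b),\,(a,0,\beta),\,(b,\alpha,0),\,(c,0,0)\}+\Rp^3,\\
\Rr^{\mathrm{o}}&=\{(R_0,R_1,R_2)\in\Rp^3:\ R_0+R_1\ge a,\ R_0+R_2\ge b,\ R_0+R_1+R_2\ge c\}.
\end{align*}
A closed set is the limit of the Gray--Wyner regions of a sequence of 2-DMSs with $(H(X),H(Y),H(X,Y))\to(a,b,c)$ if and only if it is convex and increasing, contains $\Rr^{\mathrm{i}}$, and is contained in $\Rr^{\mathrm{o}}$.
\end{cor}

The corollary is proved in Appendix~\ref{app:geom}. We derive Theorem~\ref{thm:main} from a more precise statement about polyhedra. Let $P,Q\ge1$ and $S\ge0$ be integers. Let $f:[0:P]\times[0:Q]\to[0:S]$ be nonincreasing in each argument, with $f(P,0)=f(0,Q)=0$. Put
\[
T_f=\conv\{(i,j,f(i,j)):\ i\in[0:P],\ j\in[0:Q]\}+\Rp^3 .
\]

\begin{thm}\label{thm:poly}
There is a constant $C$, depending only on $P,Q,S,f$, with the following property. For every integer $k\ge2$ there is a 2-DMS $(X,Y)$, uniform on the edges of a biregular bipartite graph and with profile $(kP,kQ,kS)$, such that
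\[
kT_f\subseteq\T_{XY}\qquad\text{and}\qquad \T_{XY}+(C\log k)\,e_l\subseteq kT_f\quad\text{for } l=1,2,3 .
\]
\end{thm}

\begin{IEEEproof}
We construct the source and prove the first inclusion here. The second inclusion, which we call the converse, is proved in Appendix~\ref{app:conv}.

\smallskip\noindent\emph{Source generation.} Let $\F$ be the additive group $\{0,1\}^k$. For $i\in[0:P-1]$ and $j\in[0:Q-1]$, independently draw a uniformly random function
\[
h_{ij}:\ \F^{i+1}\times\F^{j+1}\to\F^{f(i,j)}\times\{0\}^{S-f(i,j)}\subseteq\F^S .
\]
For \emph{keys} $a\in\F^P$ and $b\in\F^Q$, put
\[
h(a,b)=\sum_{i,j}h_{ij}(a^{i+1},b^{j+1}).
\]
Now fix $h$, and let $A\in\F^P$, $B\in\F^Q$ and $Z\in\F^S$ be independent and uniform. Define
\[
X=(A,\,Z),\qquad Y=(B,\,Z+h(A,B)).
\]
Thus $(X,Y)$ is a uniformly random edge of the biregular graph $\Gamma$ that joins $(a,z)$ to $(b,z')$ when $z+z'=h(a,b)$. The key $A$ is independent of $Y$, and $B$ is independent of $X$. Hence the profile is $(kP,kQ,kS)$.

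\smallskip\noindent\emph{Auxiliary random variables.} Fix $(i,j)\in[0:P]\times[0:Q]$. Let $W$ consist of the last $S-f(i,j)$ coordinates of
\[
Z+\sum_{i'}\sum_{j'<j}h_{i'j'}(A^{i'+1},B^{j'+1})=\big(Z+h(A,B)\big)+\sum_{i'}\sum_{j'\ge j}h_{i'j'}(A^{i'+1},B^{j'+1}),
\]
and let $U=(A^i,B^j,W)$. The left side shows that $W$ is a function of $(X,B^j)$. On the right side, the terms with $i'\ge i$ vanish in the coordinates retained, since $f(i',j')\le f(i,j)$. So $W$ is also a function of $(Y,A^i)$.

\smallskip\noindent\emph{Analysis of the tension.} It follows that $I(X;U|Y)=H(A^i|Y)=ki$ and $I(Y;U|X)=kj$. Since $W$ is uniform and independent of $(A,B)$,
\[
I(X,Y;U)=H(U)=k(i+j+S-f(i,j)).
\]
The identity $I(X,Y;U)=\gamma+t_1+t_2-t_3$ for $t=\tau(U)$ now gives $\tau(U)=k\,(i,j,f(i,j))$. By convexity, $kT_f\subseteq\T_{XY}$ for every $h$.
\end{IEEEproof}

Because the error can be absorbed in any one coordinate, Theorem~\ref{thm:poly} also controls the sections of $\T_{XY}$ by the coordinate planes and axes. The planes $t_1=0$ and $t_2=0$ carry the two information bottleneck curves. The plane $t_3=0$ carries the tradeoff that defines Wyner's common information. These three curves can therefore be prescribed separately as convex lattice polygons, up to $O(\log k)$ at scale $k$, provided that they agree on the axes.

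\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
For an integer $N\ge1$, let $P=\lfloor N\alpha\rfloor+1$, $Q=\lfloor N\beta\rfloor+1$ and $S=\lfloor N\gamma\rfloor+1$. Let $f(i,j)$ be the least integer $s\ge 0$ with $(i,j,s)\in NT$. This $f$ satisfies the hypotheses above, and $T_f\subseteq NT$. For $t\in NT$, the indices $i=\min\{\lceil t_1\rceil,P\}$ and $j=\min\{\lceil t_2\rceil,Q\}$ satisfy $(i,j,f(i,j))\le t+(1,1,1)$. Hence $d(T_f,NT)\le1$. With $\theta=1/(Nk)$, the source of Theorem~\ref{thm:poly} satisfies
\begin{equation}\label{eq:scaled}
d(\theta\,\T_{XY},\,T)\le\frac1N+\frac{C\log k}{Nk},
\end{equation}
where $C$ does not depend on $k$.

It remains to remove the scaling. Let $(X',Y')$ equal $(X,Y)$ with probability $\theta$ and $(*,*)$ otherwise, where $*$ is a new symbol. The indicator of the first event is a function of $X'$ and also of $Y'$. Adding it to $U$ leaves $t_1,t_2$ unchanged and does not increase $t_3$. Hence $\T_{X'Y'}=\theta\,\T_{XY}$. The profile of $(X',Y')$ is $(P/N,\,Q/N,\,S/N+H_{\mathrm b}(\theta))$, where $H_{\mathrm b}$ is the binary entropy function. Let $k\to\infty$ and then $N\to\infty$.
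\end{IEEEproof}

\section{The Interaction Extreme Points}\label{sec:ext}

Li and El Gamal~\cite{LEG} identified three extreme points of $\mathscr{I}_{XY}$ that involve the decoders with side information. Each is a maximum of $I(X;Y|U)-I(X;Y)$. The \emph{maximal interaction information} $G_{\mathrm{NNI}}$ places no constraint on $U$. The \emph{asymmetric private interaction information} $G_{\mathrm{PNI}}$ requires $U$ to be independent of $X$. The \emph{symmetric private interaction information} $G_{\mathrm{PPI}}$ requires $U$ to be independent of $X$ and also independent of $Y$. We compare all three with
\[
G=\E\left[\min\left\{\log\frac{1}{p(X|Y)},\ \log\frac{1}{p(Y|X)}\right\}\right].
\]
Note that $0\le G\le\min\{\alpha,\beta\}$ and $\gamma+G=\E[-\log\max\{p(X),p(Y)\}]$.

\begin{thm}\label{thm:bit}
For every 2-DMS,
\[
G-1\le G_{\mathrm{PPI}}\le G_{\mathrm{PNI}}\le G_{\mathrm{NNI}}\le G+1 .
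\]
\end{thm}

For independent $X$ and $Y$, the first inequality is part of~\cite[Proposition 3]{LEG}. Our proof decomposes $p_{XY}$ into extreme couplings, as is done for perfect sample privacy in~\cite{RRG}.

\begin{IEEEproof}
The two middle inequalities follow from the definitions.

\smallskip\noindent\emph{Upper bound.} For any $U$ we have $p(x,y|u)\le\min\{p(x|u),p(y|u)\}$. Therefore
\[
I(X;Y|U)-(\gamma+G)\le\E\left[\log\frac{\max\{p(X),p(Y)\}}{\max\{p(X|U),p(Y|U)\}}\right]\le\log\E\left[\frac{p(X)}{p(X|U)}+\frac{p(Y)}{p(Y|U)}\right]\le1 .
\]

\noindent\emph{Lower bound.} Write $p_{XY}=\sum_up(u)\pi_u$, where the $\pi_u$ are vertices of the polytope of couplings of $p_X$ and $p_Y$. The index $U$ is independent of $X$ and independent of $Y$. The support of a vertex $\pi$ is a forest on $\mathcal X\sqcup\mathcal Y$, since otherwise we could alternately add and subtract a small mass along a cycle.

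Root each tree of the forest, and let $v(e)$ be the endpoint of the edge $e$ farther from the root. The map $v$ is injective. Write $p(v)$ for the marginal probability of a vertex. By Jensen's inequality,
\[
H(\pi)=\sum_e\pi(e)\log\frac1{p(v(e))}+\sum_e\pi(e)\log\frac{p(v(e))}{\pi(e)}\le\sum_{x,y}\pi(x,y)\log\frac{1}{\min\{p(x),p(y)\}}+\log2 .
\]
Averaging over $u$ gives $H(X,Y|U)\le\E[-\log\min\{p(X),p(Y)\}]+1$. Hence
\[
I(X;Y|U)=H(X)+H(Y)-H(X,Y|U)\ge\gamma+G-1 .
\]
\end{IEEEproof}

\section{Shapes with Causal Side Information}\label{sec:causal}

Let $\Oo_G=\Oo\cap\{t:\,t_3\le\gamma+G\}$. The next theorem says that the single number $G$ accounts for the whole difference between the causal and noncausal regions, up to a logarithmic term.

\begin{thm}\label{thm:struct}
For every 2-DMS,
\[
d\big(\J_{XY},\ \T_{XY}\cap\Oo_G\big)\le\log(H(X,Y)+1)+5 .
\]
Moreover, the causal EGW region $\Rr$ is within distance $3\log(H(X,Y)+1)+15$ of the set of tuples in the noncausal region $\Rr'$ that satisfy
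\begin{equation}\label{eq:extra}
R_0+R_3+R_4\ge\E\left[\max\left\{\log\frac{1}{p(X|Y)},\ \log\frac{1}{p(Y|X)}\right\}\right].
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:struct}. We can now classify the mutual information regions of sources with large entropy. A \emph{noncausal shape} is a set $T\cap\Oo$, where $T$ is admissible for the profile that defines $\Oo$.

\begin{thm}\label{thm:class}
A compact set $K\subseteq\mathbb{R}^3$ is the limit of $c_n\J_{X_nY_n}$, for some 2-DMSs $(X_n,Y_n)$ and positive numbers $c_n\to0$, if and only if $K$ is the Minkowski sum of two noncausal shapes.
\end{thm}

The two summands come from the events $p(X)\le p(Y)$ and $p(X)>p(Y)$. The proof is in Appendix~\ref{app:class}.

\appendix

\subsection{Proof of the converse of Theorem~\ref{thm:poly}}\label{app:conv}

In this subsection $C$ denotes constants that depend only on $P,Q,S,f$ and may change from line to line. Let
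\[
g(\lambda)=\min_{i,j}\{\lambda_1i+\lambda_2j+\lambda_3f(i,j)\}.
\]
The set $T_f$ is an increasing rational polyhedron in $\Rp^3$ that meets all three axes. In particular, $g(\lambda)=0$ if $\lambda\ge0$ has a zero coordinate. So there is a finite set $\Lambda$ of strictly positive rational vectors with $\lambda_1+\lambda_2+\lambda_3=1$ such that
\[
T_f=\{t\ge0:\ \lambda^Tt\ge g(\lambda)\text{ for all }\lambda\in\Lambda\}.
\]
It therefore suffices to show that, for each $\lambda\in\Lambda$, with probability at least $1-1/(2|\Lambda|)$ over $h$,
\begin{equation}\label{eq:goal}
\lambda^T\tau(U)\ge kg(\lambda)-C\log k\qquad\text{for all }U .
\end{equation}
The construction is symmetric in $X$ and $Y$, so we may assume that $\lambda_1\le\lambda_2$. Write $\rho=\lambda_3/\lambda_1=r/L$ with positive integers $r$ and $L$.

\smallskip\noindent\emph{A rooted tree.} Start with a path $x_1,y_1,x_2,\ldots,y_{L-1},x_L$. Attach a leaf $w_0$ to $x_1$. For each $v\in[1:L]$, attach $\ell_v=\lfloor v\rho\rfloor-\lfloor(v-1)\rho\rfloor$ further leaves to $x_v$. We call these $r+1$ leaves the \emph{roots}. Note that $\ell_L\ge1$. For $N\subseteq[1:L]$, delete all edges incident to the vertices $x_v$ with $v\in N$, and let $\kappa(N)$ be the number of resulting components that contain a root.

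\begin{lem}\label{lem:tree}
$\kappa(N)\ge1+\rho|N|$.
\end{lem}

\begin{IEEEproof}
Divide $N$ into runs, placing consecutive elements $v<v'$ of $N$ in the same run exactly when $\ell_u=0$ for all $v<u<v'$. Consider a run with first element $m$ and last element $n$. The roots counted by $\ell_m,\ldots,\ell_n$ all become isolated, and there are $\lfloor n\rho\rfloor-\lfloor(m-1)\rho\rfloor$ of them.

If $n=L$, this number is at least $\rho(n-m+1)$, because $L\rho$ is an integer. If $n<L$, it is at least $\rho(n-m+1)-1$. In that case the component of $x_{n+1}$ also contains a root, either because the run ends at $n$ or because $\ell_L\ge1$.

So each run accounts for at least $\rho(n-m+1)$ components with roots. These components are different for different runs, and none of them contains $w_0$.
\end{IEEEproof}

\smallskip\noindent\emph{Counting copies of the tree.} A \emph{cell} of depth $(i,j)$ is the subgraph of $\Gamma$ obtained by prescribing the prefixes $a^i$ and $b^j$ of the keys. Let $i<P$ and $j<Q$. A \emph{copy} of the tree in such a cell is a homomorphism into the cell with two properties:
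\begin{itemize}
\item the $x_v$ go to $X$-vertices whose blocks $a_{i+1}$ are all different;
\item the $y_v$ and the roots go to $Y$-vertices whose blocks $b_{j+1}$ are all different.
\end{itemize}
Define
\[
\Theta_j=(L-1)(Q-j)+\max_{i'\in[0:P]}\{L(P-i')-rf(i',j)\}.
\]

\begin{lem}\label{lem:count}
With probability at least $1-1/(2|\Lambda|)$, the following holds for all $i<P$ and $j<Q$, all cells of depth $(i,j)$, and all choices of the images of the roots: there are at most $Ck^L2^{k\Theta_j}$ copies.
\end{lem}

\begin{IEEEproof}
Fix the prefixes of the cell and the images of the roots, and let $\nu$ be the number of copies. A \emph{candidate} is an assignment of keys to the vertices of the path that has the prescribed prefixes and the required different blocks. It is \emph{valid} if it extends to a copy. The extension is then unique, since the $z$-parts are determined along the tree from $w_0$. Thus $\E[\nu^M]$ is the sum, over sequences of $M$ candidates, of the probability that all are valid. We bound this sum one candidate at a time.

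Fix the earlier candidates. Let $a[w]$ or $b[w]$ denote the key of a vertex $w$ in the current one. For each $v$, let $i_v\in[i:P]$ be the length of the longest prefix of $a[x_v]$ that is either the prescribed prefix or a prefix of an $X$-key in an earlier candidate. The number of candidates with given $i_1,\ldots,i_L$ is at most
\begin{equation}\label{eq:cand}
2^{k(L-1)(Q-j)}\prod_{v=1}^L\big(ML\,2^{k(P-i_v)}\big).
\end{equation}

For each edge $x_vw$ with $i_v<P$, call the random value $h_{i_vj}\big(a[x_v]^{i_v+1},\,b[w]^{j+1}\big)$ \emph{fresh}. By the definition of $i_v$, no earlier candidate uses it. No other edge of the current candidate uses it either, because its arguments include the blocks $a_{i+1}$ and $b_{j+1}$, which identify the edge.

Condition on all values of the functions $h_{i'j'}$ except the fresh ones. This determines whether the earlier candidates are valid. For $s\in[1:S]$, let $N_s=\{v:\,f(i_v,j)\ge s\}$. The $s$-th coordinate of $h$ is now uniform on each edge incident to some $x_v$ with $v\in N_s$, and is fixed on every other edge. These uniform variables are independent across edges and across $s$.

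Suppose there are $e$ such edges for the coordinate $s$. Deleting them leaves $e+1$ components. In a copy, the $s$-th coordinates of the $z$-parts are determined on each component that contains a root. On each of the other $e+1-\kappa(N_s)$ components there are at most $2^k$ possibilities for them. These choices determine the $e$ uniform variables. So the equations in coordinate $s$ are solvable with probability at most $2^{-k(\kappa(N_s)-1)}$. By Lemma~\ref{lem:tree}, the candidate is valid with conditional probability at most
\begin{equation}\label{eq:valid}
\prod_{s=1}^S2^{-k\rho|N_s|}=\prod_{v=1}^L2^{-k\rho f(i_v,j)} .
\end{equation}

Multiplying \eqref{eq:cand} by \eqref{eq:valid} and summing over $i_1,\ldots,i_L$ gives at most
\[
\mu=((P+1)ML)^L\,2^{k\Theta_j},
\]
whatever the earlier candidates are. Hence $\E[\nu^M]\le\mu^M$, and $\nu>2\mu$ with probability at most $2^{-M}$. There are at most $2^{Ck}$ choices of a cell and of the images of the roots. Taking $M$ to be a large constant multiple of $k$ and applying the union bound proves the lemma.
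\end{IEEEproof}

From now on, fix $h$ satisfying the conclusion of Lemma~\ref{lem:count}.

\smallskip\noindent\emph{Counting edges.} Put $\varphi=2^{k(\lambda_1P+\lambda_2Q-g(\lambda))}$.

\begin{lem}\label{lem:edges}
Let $E$ be a nonempty set of edges of $\Gamma$, and let $\Ac$ and $\Bc$ be its sets of $X$-endpoints and $Y$-endpoints. Then
\[
|E|\le Ck\,\varphi\,|\Ac|^{1-\lambda_1}|\Bc|^{1-\lambda_2}.
\]
\end{lem}

\begin{IEEEproof}
The claim is equivalent to
\begin{equation}\label{eq:three}
\left(\frac{|E|}{|\Bc|}\right)^{\lambda_1}\left(\frac{|E|}{|\Ac|}\right)^{\lambda_2}\left(\frac{|E|}{|\Ac||\Bc|}\right)^{\lambda_3}\le Ck\,\varphi .
\end{equation}
We prove it for sets $E$ contained in a cell of depth $(i,j)$, by downward induction on $i+j$. The constant grows by a bounded factor at each of at most $P+Q$ steps, and depth $(0,0)$ is the lemma.

If $i=P$, the three ratios in \eqref{eq:three} are at most $1$, $2^{kQ}$ and $1$. The claim follows since $g(\lambda)\le\lambda_1P$. The case $j=Q$ is symmetric.

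Now let $i<P$ and $j<Q$, and put $D=L+r$. Group the edges at an $X$-vertex by the block $b_{j+1}$ of their other endpoint. Group the edges at a $Y$-vertex by $a_{i+1}$. We delete edges from $E$ in stages. An $X$-vertex is \emph{narrow} if it has a remaining edge and some collection of at most $D$ groups contains all but fewer than $|E|/(4|\Ac|)$ of its remaining edges. Narrow $Y$-vertices are defined in the same way with $|E|/(4|\Bc|)$.

While a narrow vertex exists, choose one and delete all its remaining edges. Put those in the chosen groups into a set $E_1$ if it is an $X$-vertex, or into a set $E_2$ if it is a $Y$-vertex, and discard the rest. Each vertex is chosen at most once, so at most $|E|/2$ edges are discarded.

\emph{Case 1: no edges remain.} Then $|E_1|+|E_2|\ge|E|/2$. Split $E_1$ according to the value $u$ of $b_{j+1}$. Each part lies in a cell of depth $(i,j+1)$. The endpoint sets of the parts satisfy $\sum_u|\Ac_u|\le D|\Ac|$ and $\sum_u|\Bc_u|\le|\Bc|$. Since $(1-\lambda_1)+(1-\lambda_2)\ge1$, the induction hypothesis and H\"older's inequality give
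\[
|E_1|\le Ck\varphi\sum_u|\Ac_u|^{1-\lambda_1}|\Bc_u|^{1-\lambda_2}\le Ck\varphi\,(D|\Ac|)^{1-\lambda_1}|\Bc|^{1-\lambda_2}.
\]
The set $E_2$ is bounded in the same way, using cells of depth $(i+1,j)$.

\emph{Case 2: some edges remain.} Map $w_0$ to a $Y$-endpoint of a remaining edge, and build a copy one vertex at a time along remaining edges. At each step at most $D$ groups must be avoided, and no vertex is narrow. So there are at least $|E|/(4|\Bc|)$ choices for each of the $L$ vertices $x_v$. There are at least $|E|/(4|\Ac|)$ choices for each of the other $L-1+r$ vertices. The $r$ roots other than $w_0$ have at most $|\Bc|^r$ placements, so Lemma~\ref{lem:count} gives
\[
\left(\frac{|E|}{|\Bc|}\right)^{L}\left(\frac{|E|}{|\Ac|}\right)^{L-1}\left(\frac{|E|}{|\Ac||\Bc|}\right)^{r}\le Ck^L2^{k\Theta_j}.
\]
Raise this to the power $\lambda_1/L$. Multiply it by the degree bound $|E|/|\Ac|\le2^{k(Q-j)}$ raised to the power $\lambda_2-\lambda_1(L-1)/L$, which is nonnegative because $\lambda_1\le\lambda_2$. The left side becomes that of \eqref{eq:three}. The exponent of $2^k$ on the right becomes
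\[
\lambda_2(Q-j)+\max_{i'}\{\lambda_1(P-i')-\lambda_3f(i',j)\}\le\lambda_1P+\lambda_2Q-g(\lambda),
\]
which proves \eqref{eq:three}.
\end{IEEEproof}

\smallskip\noindent\emph{Passing to entropies.} Let $(\tilde X,\tilde Y)$ have an arbitrary distribution on the edges of $\Gamma$. Define
\[
J_1=\lfloor-\log p_{\tilde X}(\tilde X)\rfloor,\qquad J_2=\lfloor-\log p_{\tilde Y}(\tilde Y)\rfloor .
\]
Given $(J_1,J_2)$, the variables $\tilde X$ and $\tilde Y$ take at most $2^{J_1+1}$ and $2^{J_2+1}$ values. Also $\E[J_1]\le H(\tilde X)\le k(P+S)$, so $H(J_1)\le\log(\E[J_1]+1)+\log e\le C\log k$. The same holds for $J_2$. By Lemma~\ref{lem:edges},
\[
H(\tilde X,\tilde Y)\le H(J_1,J_2)+H(\tilde X,\tilde Y|J_1,J_2)\le\log\varphi+(1-\lambda_1)H(\tilde X)+(1-\lambda_2)H(\tilde Y)+C\log k .
\]
Apply this to the distribution of $(X,Y)$ given $U=u$, and average over $u$. After rearranging,
\[
\lambda_1H(X|Y,U)+\lambda_2H(Y|X,U)-\lambda_3I(X;Y|U)\le k(\lambda_1P+\lambda_2Q-g(\lambda))+C\log k .
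\]
Since $H(X|Y,U)=kP-I(X;U|Y)$ and $H(Y|X,U)=kQ-I(Y;U|X)$, this is \eqref{eq:goal}.

\subsection{Proof of Corollary~\ref{cor:gw}}\label{app:geom}

We first record some geometry that is also used later. Let $\mathscr{B}=[0,\alpha]\times[0,\beta]\times[0,\gamma]$. For any number $0\le G\le\min\{\alpha,\beta\}$, let $V_G$ consist of the ten points
\begin{gather*}
(\alpha,0,0),\quad(0,\beta,0),\quad(0,0,\gamma),\quad(\alpha,\beta,0),\quad(\alpha,0,\gamma),\quad(0,\beta,\gamma),\\
(G,G,\gamma+G),\quad(\alpha,G,\gamma+G),\quad(G,\beta,\gamma+G),\quad(\alpha,\beta,\gamma+G).
\end{gather*}
Note that $\Oo_G=\Oo$ when $G=\min\{\alpha,\beta\}$.

\begin{prop}\label{prop:geom}
Let $T$ be admissible for $(\alpha,\beta,\gamma)$.
\begin{enumerate}
\item Generators. If $T=\mathscr{C}+\Rp^3$, then $T\cap\Oo_G=\conv\big((\mathscr{C}\cap\mathscr{B})\cup V_G\big)$.
\item Continuity. The set $T\cap\Oo$ is a continuous function of $(T,\alpha,\beta,\gamma)$.
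\item Compactness. Every bounded sequence of noncausal shapes has a subsequence that converges to a noncausal shape.
\end{enumerate}
\end{prop}

\begin{IEEEproof}
For part 1, the inclusion $\supseteq$ is clear. Let $t\in T\cap\Oo_G$. The section of $\Oo_G$ at height $\gamma+s$, for $0\le s\le G$, is $[s,\alpha]\times[s,\beta]$. Hence $t\in\conv(V_G)$ if $t_3\ge\gamma$. Otherwise choose $t'\in\mathscr{C}$ with $t'\le t$. Then $t$ lies in the box with opposite corners $t'$ and $(\alpha,\beta,\gamma)$. Every other corner of this box lies on one of the faces $t_1=\alpha$, $t_2=\beta$, $t_3=\gamma$ of $\mathscr{B}$, and these faces lie in $\conv(V_G)$.

For part 2, observe that $T\cap\mathscr{B}$ is the image of $T$ under the coordinatewise minimum with $(\alpha,\beta,\gamma)$. It therefore varies continuously, and we apply part 1 with $\mathscr{C}=T$. Part 3 follows from part 2 and the Blaschke selection theorem applied to $T\cap\mathscr{B}$, since $T=(T\cap\mathscr{B})+\Rp^3$.
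\end{IEEEproof}

We now prove the corollary. The conditions are necessary, since they hold for every Gray--Wyner region and are preserved under limits.

For sufficiency, let $\Rr^*$ be closed, convex and increasing, with $\Rr^{\mathrm i}\subseteq\Rr^*\subseteq\Rr^{\mathrm o}$. Let $\Delta=\conv\{0,\alpha e_1,\beta e_2,\gamma e_3\}$. The vertices of $\Rr^{\mathrm o}$ are the images under the affine bijection $\Phi$ of $0$, $\alpha e_1$, $\beta e_2$, $\gamma e_3$ and $(\alpha,\beta,0)$. The last four images generate $\Rr^{\mathrm i}$. If $\alpha\beta\gamma=0$, then $\Rr^{\mathrm i}=\Rr^{\mathrm o}$. Otherwise the edges at $\Phi(0)$ end at $\Phi(\alpha e_1)$, $\Phi(\beta e_2)$ and $\Phi(\gamma e_3)$. In both cases $\Rr^{\mathrm o}=\Rr^{\mathrm i}\cup\Phi(\Delta)$.

Put $\mathscr{C}=\Delta\cap\Phi^{-1}(\Rr^*)$ and $T=\mathscr{C}+\Rp^3$, which is admissible. Let $V=V_{\min\{\alpha,\beta\}}$. We have $\Phi(V)\subseteq\Phi(\Oo)\subseteq\Rr^{\mathrm o}$. When $\alpha\beta\gamma>0$, only the three axis points of $V$ lie in $\Delta$. So in all cases $\Phi(V)\subseteq\Rr^{\mathrm i}$. Since $\Rr^*=\Rr^{\mathrm i}\cup\Phi(\mathscr{C})$, part 1 of Proposition~\ref{prop:geom} gives
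\[
\Phi(T\cap\Oo)+\Rp^3=\Rr^* .
\]
The corollary now follows from Theorem~\ref{thm:main}, equation \eqref{eq:regions} and part 2 of Proposition~\ref{prop:geom}.

\subsection{Proof of Theorem~\ref{thm:struct}}\label{app:struct}

Let $\delta=\log(H(X,Y)+1)+4$. By Theorem~\ref{thm:bit}, every $t\in\J_{XY}$ has $t_3\le\gamma+G+1$. Replacing $t_3$ by $\min\{t_3,\gamma+G\}$ moves $t$ by at most $1$. The new point lies in $\T_{XY}\cap\Oo_G$, since $\gamma e_3\in\T_{XY}$.

For the other direction, apply part 1 of Proposition~\ref{prop:geom} with $\mathscr{C}=\J_{XY}$. As $\J_{XY}$ is convex, it suffices to show that each point of $V_G$ is within $\delta+1$ of $\J_{XY}$. The first four points belong to $\J_{XY}$. The lower bound in Theorem~\ref{thm:bit} provides $U_0$, independent of $X$ and independent of $Y$, with
\[
\tau(U_0)=(G',\,G',\,\gamma+G'),\qquad|G'-G|\le1 .
\]

The remaining points come from the strong functional representation lemma~\cite{SFRL}. It states that for any finite $(X,Y)$ there is a finite random variable $W$, independent of $Y$, such that $H(X|Y,W)=0$ and $I(Y;W|X)\le\log(I(X;Y)+1)+4$. Given $U$ with $\tau(U)=t$, apply it conditionally on each value of $U$. By the chain rule and Jensen's inequality,
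\[
\tau(U,W)=(\alpha,\ t_2+\epsilon,\ t_3+\epsilon),\qquad0\le\epsilon=I(Y;W|X,U)\le\delta .
\]
There is a symmetric operation that raises $t_2$ to $\beta$. It has $\epsilon=0$ when $t_1=\alpha$, because then $H(X|Y,U)=0$.

Applying the two operations separately to a constant $U$ approximates $(\alpha,0,\gamma)$ and $(0,\beta,\gamma)$. Applying them separately to $U_0$ approximates $(\alpha,G,\gamma+G)$ and $(G,\beta,\gamma+G)$. Applying them in succession to $U_0$ approximates $(\alpha,\beta,\gamma+G)$. Each error is at most $\delta+1$, which proves the first assertion.

The map $t\mapsto R(t)$ has Lipschitz constant $3$. For the second assertion it is therefore enough to show that $R(\T_{XY}\cap\Oo_G)+\Rp^5$ is the set of tuples in $\Rr'$ that satisfy \eqref{eq:extra}. The right side of \eqref{eq:extra} equals $\alpha+\beta-G$, and
\[
R_0(t)+R_3(t)+R_4(t)=\alpha+\beta+\gamma-t_3 .
\]
This gives one inclusion.

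Conversely, suppose that a tuple $\tilde R$ satisfies \eqref{eq:extra}, and that $\tilde R\ge R(t)$ for some $t\in\T_{XY}\cap\Oo$ with $\sigma=t_3-\gamma-G>0$. Then we can write $\sigma=\sigma_0+\sigma_3+\sigma_4$ with $0\le\sigma_l\le\tilde R_l-R_l(t)$. Let $t'=t-(\sigma_3,\sigma_4,\sigma)$. We have $t'_3=\gamma+G$ and $t'_1,t'_2\ge G$, so $t'\in\T_{XY}\cap\Oo_G$. Moreover $R_l(t')=R_l(t)+\sigma_l$ for $l=0,3,4$, and $R_l(t')\le R_l(t)$ for $l=1,2$. Hence $\tilde R\ge R(t')$.

\subsection{Proof of Theorem~\ref{thm:class}}\label{app:class}

Let $W\in\{1,2\}$ be a function of $(X,Y)$. A subscript $w$ denotes a quantity computed for the source conditioned on $W=w$, and values of probability zero are omitted. As $U$ varies, the vectors $(I(X;U|Y,W),\,I(Y;U|X,W),\,I(X;Y|U,W))$ fill the Minkowski sum $\sum_wp(w)\J_w$. Conditioning on $W$ changes a conditional mutual information by at most one bit. Therefore
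\begin{equation}\label{eq:split}
d\Big(\J_{XY},\ \sum_wp(w)\J_w\Big)\le1 .
\end{equation}

\smallskip\noindent\emph{Sufficiency.} The sources of Theorem~\ref{thm:poly} have uniform marginal and joint distributions, so $G=\min\{\alpha,\beta\}$ for them. By \eqref{eq:scaled}, Theorem~\ref{thm:struct} and part 2 of Proposition~\ref{prop:geom}, their sets $\J_{XY}/(Nk)$ approach any prescribed noncausal shape as $k\to\infty$ and then $N\to\infty$.

Given noncausal shapes $K_1$ and $K_2$, approximate $2K_1$ and $2K_2$ in this way with the same $N$ and $k$, on disjoint alphabets. Let a fair coin $W$ select one of the two sources. By \eqref{eq:split}, the scaled regions of the resulting sources approach $K_1+K_2$.

\smallskip\noindent\emph{Necessity.} For any source, let $W=1$ if $p(X)\le p(Y)$, and $W=2$ otherwise. Write $s^+=\max\{s,0\}$. From the definition of $G$,
\[
\beta_1-G_1=\E\left[\left(\log\frac{p(X|W=1)}{p(Y|W=1)}\right)^{\!+}\ \middle|\ W=1\right].
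\]
On the event $W=1$, Bayes' rule gives
\[
\frac{p(X|W=1)}{p(Y|W=1)}=\frac{p(X)\,p(W=1|X)}{p(Y)\,p(W=1|Y)}\le\frac1{p(W=1|Y)} .
\]
Hence $p_W(1)(\beta_1-G_1)\le H(W|Y)\le1$. In the same way, $p_W(2)(\alpha_2-G_2)\le1$.

Let $K_w$ be the noncausal shape $\T\cap\Oo$ of the conditional source $w$. Cutting it at height $\gamma_w+G_w$ moves it by at most $\min\{\alpha_w,\beta_w\}-G_w$. Combining these bounds with \eqref{eq:split}, Theorem~\ref{thm:struct} and the concavity of the logarithm gives
\begin{equation}\label{eq:two}
d\Big(\J_{XY},\ \sum_wp(w)K_w\Big)\le\log(H(X,Y)+1)+8 .
\end{equation}

Now suppose that $c_n\J_{X_nY_n}\to K$ with $c_n\to0$. Since $\J_{XY}$ contains $(\alpha,\beta,0)$ and $(0,0,\gamma)$, the sequence $c_nH(X_n,Y_n)$ is bounded. So $c_n$ times the right side of \eqref{eq:two} tends to zero. For each $w$, the sets $c_np(w)K_w$ form a bounded sequence of noncausal shapes, where an omitted term is taken to be $\{0\}$. By part 3 of Proposition~\ref{prop:geom}, both sequences converge to noncausal shapes along a common subsequence. The sum of the two limits is $K$.

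\end{document}
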